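\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theoremIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\HH}{\mathcal H}\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}\newcommand{\TT}{\mathcal T}\newcommand{\Y}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}\newcommand{\kk}{\Bbbk}\newcommand{\one}{\mathbf 1}
\newcommand{\Ta}{\mathsf T}\newcommand{\la}{\triangleright}\newcommand{\ra}{\triangleleft}
\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Nat}{Nat}
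\DeclareMathOperator{\FPdim}{FPdim}\DeclareMathOperator{\SL}{SL}

\title{A near-group category of type $\Z/5\Z+40$ and its center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that there is a near-group category of type $\Z/5\Z+40$ over $\mathbb C$. To our knowledge, it is the first near-group category of type $G+k|G|$ with $k>2$. We construct it in characteristic $2$, by a categorical version of the passage from $\operatorname{GL}_3$ to the unitary group $\operatorname{U}_3$, and we show that it lifts to characteristic zero although its global dimension vanishes. We also determine the modular data of its Drinfeld center, whose non-pointed factor has rank $18$.
\end{abstract}
\maketitle

\section{Introduction}
A fusion category is a \emph{near-group category} of type $G+m$ if its invertible objects form the group $G$ and it has exactly one more simple object $X$, with
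\[X\otimes X\cong mX\oplus\bigoplus_{g\in G}g\]
\cite{Si}. The Drinfeld centers of these categories are a main source of modular categories with no known origin in quantum groups. For instance, Yu and Zhang \cite{YZ} constructed a category of type $\Z/4\Z\times\Z/4\Z+16$ and used it to realize modular data from the classification in \cite{NRW}.

The basic problem is to decide which pairs $(G,m)$ occur. When $\FPdim(X)$ is irrational, $G$ is abelian and $m=k|G|$ for an integer $k\ge1$ \cite{EG,Iz2,Os2}. The case $k=1$ is governed by Izumi's equations \cite{Iz1}. These were solved for small groups in \cite{Iz1,EG}, and Radchenko and Wheeler \cite{RW} recently solved them for all products of two cyclic groups.

Much less is known for $k\ge2$. The only published example we know of has type $\Z/3\Z+6$ \cite{Iz2}. The other results are restrictions. One has $k\le1$ for the trivial group and for elementary abelian $2$-groups \cite{Os1,Os2,Sc}, and $k\le2$ for $\Z/3\Z$ \cite{La}. Further bounds are given in \cite{MY,SWY}. This evidence suggests that $k\le 2$ in general. We show that this is false.

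\begin{theoremIntro}\label{thm1}
There exists a near-group category of type $\Z/5\Z+40$ over $\mathbb C$.
\end{theoremIntro}

Here $k=8$ and $d:=\FPdim(X)=20+9\sqrt5$. The associator of $X$ contains a matrix of size $1605$, and we do not solve the pentagon equations directly. We are guided instead by an analogy, which is not used in the proofs. A near-group category of type $G+n$, $n=|G|$, behaves like the Borel subgroup of $\operatorname{PGL}_2(\mathbb F_q)$, where $q+q^{-1}=n+2$. The number $q+1$ corresponds to an abelian group of order $n+4$. For $n=5$ this group can have exponent $3$, as happens for the exceptional group $\operatorname{PSU}_3(2)$. Our category is the analogue of the Borel subgroup of that unitary group.

The proof has three steps. We first reduce a category of type $\Z/3\Z\times\Z/15\Z+45$ from \cite{RW} modulo $2$, and glue two copies of it into a fusion category whose fusion rules are modeled on the Hecke algebra of $S_3$. Next, we take the Tate construction of an involution of this category. After a condensation this gives a category of type $\Z/5\Z+40$ in characteristic $2$. Its global dimension is zero, so the lifting theorem of \cite{ENO1} does not apply. In the last step we compute the principal block of its center and find that the obstruction group for lifting is nevertheless zero. The same computation gives the following result.

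\begin{theoremIntro}\label{thm2}
The category in Theorem \ref{thm1} can be chosen pseudo-unitary, with center the product of a pointed modular category of rank $5$ and a modular category of rank $18$ whose modular data are
{\small\[
S=\begin{pmatrix}
1&p-1&p&p&d&9d&2d\,\mathbf j&2d\,\mathbf j\\
p-1&1&p&p&-d&-9d&-2d\,\mathbf j&-2d\,\mathbf j\\
p&p&px_2&px_1&0&0&0&0\\
p&p&px_1&px_2&0&0&0&0\\
d&-d&0&0&-7d&-9d&4d\,\mathbf j&4d\,\mathbf j\\
9d&-9d&0&0&-9d&9d&0&0\\
2d\,\mathbf j^t&-2d\,\mathbf j^t&0&0&4d\,\mathbf j^t&0&d(18I-4J)&2dJ\\
2d\,\mathbf j^t&-2d\,\mathbf j^t&0&0&4d\,\mathbf j^t&0&2dJ&d(18I-4J)
\end{pmatrix},\]}
\[T=\operatorname{diag}(1,1,\zeta_5,\zeta_5^4,1,-1,\zeta_3\mathbf j,\zeta_3^2\mathbf j).\]
Here $p=2+8d$, $x_l=2\cos(2\pi l/5)$, $\mathbf j=(1,1,1,1,1,1)$ and $J=\mathbf j^t\mathbf j$.
\end{theoremIntro}

We do not prove that the category is unitary, and we do not decide whether $k$ is bounded.

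Section \ref{sec2} collects the tools we need in characteristic $2$. Section \ref{sec3} constructs the near-group category in characteristic $2$ (Proposition \ref{prop:N}). In Section \ref{sec4} we describe its center (Proposition \ref{prop:block}) and prove both theorems.

Throughout, $\kk=\overline{\mathbb F}_2$ and $\zeta_n=\exp(2\pi i/n)$. We often omit the symbol $\otimes$.

\section{Preliminary}\label{sec2}
We refer to \cite{EGNO} for tensor categories. Categories are $\kk$-linear unless stated otherwise. Squaring is bijective on $\kk^\times$, so a finite $2$-group has no cohomology in positive degrees with coefficients in $\kk^\times$.

\subsection{Centers and lifting}
Let $\HH$ be a fusion category, $F:\Y(\HH)\to\HH$ the forgetful functor and $I$ its right adjoint. Then $FI(X)=\bigoplus_Y YXY^*$, where $Y$ runs over the simple objects. The center is a unimodular finite tensor category, so the projective cover $P(x)$ of a simple object $x$ is also its injective hull. Hence the Cartan matrix $c_{xy}=[P(x):y]$ is symmetric, and a projective object with endomorphism algebra $\kk$ is simple. If $\HH$ is pivotal of global dimension zero, then $\Y(\HH)$ is not semisimple \cite{BV}, and its projective objects have dimension zero.

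\begin{proposition}\label{prop:lift}
If $\Ext^4_{\Y(\HH)}(\one,\one)=0$, then $\HH$ lifts to the Witt vectors $W(\kk)$. In particular, its Grothendieck ring is that of a fusion category over $\mathbb C$.
\end{proposition}
\begin{proof}
The successive obstructions to lifting the associator lie in the fourth Davydov--Yetter cohomology group of $\HH$ \cite[Section 9]{ENO1}. By \cite{FGS}, this group is $\Ext^4(\one,\one)$ computed in $\Y(\HH)$ relative to $F$. It is the ordinary $\Ext$ group because $\HH$ is semisimple. Rigidity amounts to the invertibility of certain entries of the associator, so it persists in a lift.
\end{proof}

\subsection{Relative induction}
Let $\A\subset\HH$ be a fusion subcategory of nonzero global dimension. The relative center $\Y_\A(\HH)$ is semisimple and contains $\Y(\A)$. Let $I_\A$ be the right adjoint of the forgetful functor $F_\A:\Y(\HH)\to\Y_\A(\HH)$. It takes projective values and multiplies Frobenius--Perron dimensions by $\FPdim(\HH)/\FPdim(\A)$.

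\begin{lemma}\label{lem:ind}
For $U,V\in\Y(\A)$ and $Y\in\HH$ we have
\begin{align}
\Hom(Y,FI_\A V)&\cong\Nat_\A(-\otimes Y,V\otimes-),\label{ind1}\\
\Hom(I_\A U,I_\A V)&\cong\Nat_{\A|\A}(-\otimes U,V\otimes-).\label{ind2}
\end{align}
On the right are morphisms of left module, respectively bimodule, endofunctors of $\HH$.
\end{lemma}
\begin{proof}
View $\Y(\HH)$ as the $\HH$-bimodule endofunctors of $\HH$, and $V$ as the $(\A,\HH)$-bimodule functor $V\otimes-$. Then $I_\A$ coinduces the left action from $\A$ to $\HH$, which commutes with restricting the right action. Restricting it to $\operatorname{Vec}$ or to $\A$ and using adjunction gives the two formulas.
\end{proof}

Suppose that $\Y(\A)$ is pointed and that $\HH=\bigoplus_w\HH_w$ is a sum of invertible $\A$-bimodule categories. Each $\HH_w$ defines a permutation $\xi\mapsto w\xi$ of the simple objects of $\Y(\A)$, by the rule $-\otimes\xi\cong w\xi\otimes-$ on $\HH_w$ \cite{ENO2}. Then \eqref{ind2} becomes
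\begin{equation}\label{ind3}
\dim\Hom(I_\A\xi,I_\A\xi')=\#\{w:w\xi=\xi'\}.
\end{equation}

\subsection{The Tate construction}
For a vector space $V$ with an involution $\tau$, put $\Ta V=\ker(1+\tau)/\operatorname{im}(1+\tau)$. This functor is monoidal. Let $\langle\tau\rangle\cong\Z/2\Z$ act on a fusion category $\HH$. Define $\Ta\HH$ to have the equivariant objects as objects, and the spaces $\Ta\Hom(X,Y)$ as morphisms. We write $\Ta X$ for the image of an equivariant object $X$. This is a categorical form of the Brauer construction, closely related to semisimplification \cite{EO}.

A $\tau$-invariant simple object has a unique equivariant structure. Every other indecomposable equivariant object is induced and becomes zero. Thus $\Ta\HH$ is a fusion category whose simple objects are the $\tau$-invariant simple objects of $\HH$. Moreover, $\Ta$ gives an additive braided monoidal functor from the equivariant objects of $\Y(\HH)$ to $\Y(\Ta\HH)$.

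\begin{lemma}\label{lem:tate}
Let $x$ run over the $\tau$-invariant simple projective objects of $\Y(\HH)$ with $\Ta x\neq0$. The objects $\Ta x$ are simple, projective and pairwise non-isomorphic.
\end{lemma}
\begin{proof}
Let $Q$ be the sum of the invariant simple objects of $\HH$. The canonical map $\Ta I(Q)\to I(\Ta Q)$ is an isomorphism, since the terms $YQY^*$ with $Y$ not invariant form induced objects. By adjunction, $\End(I(\Ta Q))=\Ta\End(I(Q))$. The $x$-isotypic part $x\otimes V_x$ of $I(Q)$ therefore gives a direct factor $\End(\Ta V_x)$ of this algebra, and this factor is $\End(\Ta x\otimes\Ta V_x)$. Here $\Ta V_x=\Hom(\Ta Fx,\Ta Q)\ne0$. So $\Ta x$ is projective with endomorphism algebra $\kk$, and different $x$ give different factors.
\end{proof}

\subsection{Condensation}\label{sec:cond}
Let $E$ be a group of odd order of invertible objects generating a Tannakian subcategory of $\Y(\K)$. Tensoring with $\bigoplus_{e\in E}e$ is an exact braided functor $x\mapsto\bar x$ from the centralizer of $E$ to the condensation $\Y(\K)^0_E$. It preserves projectives, and $\Hom(\bar x,\bar y)=\bigoplus_e\Hom(x,ey)$. If $x$ is simple with cyclic stabilizer of order $l$, then $\bar x$ is a sum of $l$ distinct simple objects, which the dual group of $E$ permutes cyclically.

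The center of the trivial component of a grading is the condensation by the characters of the grading group \cite{GNN}. The center of a de-equivariantization is also the corresponding condensation \cite[Proposition 2.10]{ENO3}. We use these results and those of \cite{DN,ENO2} over $\kk$. In each case the pointed categories involved have odd order, so they are separable and the proofs apply unchanged.

\section{A near-group category in characteristic $2$}\label{sec3}
\subsection{The near-group category $\Z/3\Z\times\Z/15\Z+45$}\label{sec:input}
Put
\[\gamma=\begin{pmatrix}2&3\\3&5\end{pmatrix},\qquad \Gamma=\Z^2/\Z^2(\gamma^2-1)=G\oplus H,\qquad G\cong\Z/5\Z,\quad H\cong(\Z/3\Z)^2.\]
The matrix $\gamma$ induces an involution $\phi$ of $\Gamma$, which is $1$ on $G$ and $-1$ on $H$.

We use the following results of \cite{RW} for the matrix $\gamma^2$, whose trace is $47$. There is a function $f=F^+_{\gamma^2}$ on $\Gamma$ whose values are algebraic numbers and $2$-adic units. It determines, by Izumi's formulas, a near-group category of type $\Gamma+45$ with non-invertible simple object $\rho$; see also \cite{GRW}. The associators and their inverses have entries in the ring generated by the values of $f$, roots of unity, $45^{-1/2}$ and $\dim(\rho)^{\pm1/2}$. The left and right actions of $\Gamma$ on $\rho$ commute up to a non-degenerate symmetric bicharacter $\chi$. Up to inversion, $\chi(u,v)=\zeta_{45}^{\det(u\gamma^2-u,\,v)}$. For $h=5(u_1,u_2)$ this gives $\chi(h,h)=\zeta_3^{\pm(u_1^2+u_1u_2-u_2^2)}$, so
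\begin{equation}\label{aniso}
\chi(h,h)\ne1\quad\text{for } 0\ne h\in H.
\end{equation}

\begin{lemma}
The function $f$ is $\phi$-invariant.
\end{lemma}
\begin{proof}
Let $\tau_0$ be the fixed point of $\gamma$ used to define $f$, and let $\varepsilon=3\tau_0+5$. Write $\Psi_{m,n}(z)$ for the modular quantum dilogarithm of $\gamma$ at $(z,\tau_0)$. Let $u$ be nonzero in $\Gamma$ and put $z=(u_1\tau_0+u_2)/(\varepsilon^{-2}-1)$. By the cocycle property \cite[Section 2]{RW}, up to a constant factor,
\[f(u)=\Psi_{j,0}(z/\varepsilon)\Psi_{u_1,j}(z)\quad\text{for every }j\in\Z.\]
Passing to $u'=u\gamma^{-1}$ replaces $z$ by $z/\varepsilon$, so $f(u')=\Psi_{0,0}(z+u_1\tau_0+u_2)\Psi_{u'_1,0}(z/\varepsilon)$. By quasi-periodicity the first factor is $\Psi_{u_1,u_1'}(z)$. Now take $j=u_1'$.
\end{proof}

Since $\dim(\rho)^2=45\dim(\rho)+45$, the number $\dim(\rho)$ is a $2$-adic unit. So the category reduces to a near-group category $\C$ over $\kk$ of nonzero global dimension, and $\phi$ extends to an autoequivalence of $\C$.

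The bimodule spanned by $\rho$ is the Tambara--Yamagami bimodule of $\chi$. It fixes exactly one simple object $\xi_g\in\Y(\C_{\rm pt})$ over each $g\in\Gamma$. By \eqref{ind3}, $I_{\C_{\rm pt}}(\xi_g)$ has two simple summands, and both contain $g$. By dimensions its underlying object is $2g\oplus\rho$. Hence $\xi_g$ extends uniquely to an invertible object of $\Y(\C)$, as in \cite{Iz1}. In this way $\C_{\rm pt}$ becomes a central subcategory of $\C$. We normalize $\chi$ so that it is the braiding of this subcategory.

\subsection{Permutation defects}
Let $q$ be the quadratic form on $\Gamma$ with bicharacter $\chi$. Let $\D=\C(\Gamma,q)^{\boxtimes3}$, with group of simple objects $A=\Gamma^3$. Put $s=(12)$, $t=(23)$ and $w_0=sts$, and let $\ell$ be the length function of $S_3$.

The group $\widetilde W=S_3\times\langle\phi,-1\rangle$ acts on $A$ by isometries. We have $H^3(\widetilde W,A)=0$, since $A$ is induced from a $2$-group. We also have $H^4(\widetilde W,\kk^\times)=0$, since this group embeds in $H^4(\Z/3\Z,\kk^\times)$. So $\D$ has a $\widetilde W$-crossed braided extension \cite{ENO2}, which we take to be strict \cite{Ga}. Let $\TT=\bigoplus_{w\in S_3}\TT_w$ be its part graded by $S_3$. The group $\widetilde W$ acts on $\TT$, and the crossed braiding is $c_{X,Y}:XY\to{}^wY\,X$ for $X\in\TT_w$. We use three standard facts \cite{ENO2}.
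\begin{itemize}
\item[(T1)] The product gives $\TT_v\boxtimes_\D\TT_w\simeq\TT_{vw}$, and $N\mapsto N\otimes-$ identifies $\TT$ with the right $\D$-module functors $\TT_w\to\TT$.
\item[(T2)] The group $A$ is transitive on the simple objects of $\TT_w$, with stabilizer $(1-w)A$. Their Frobenius--Perron dimension is $|(1-w)A|^{1/2}$.
\item[(T3)] Each $a\in A$ gives objects $a^+,a^-\in\Y(\D)$, with half-braidings $c_{a,-}$ and $c_{-,a}^{-1}$. These generate $\Y(\D)$. The bimodule $\TT_w$ fixes $a^+$ and sends $a^-$ to $(wa)^-$. Simple objects of degree $w$ in $\Y_\D(\TT)$ have stabilizer $((1-w)A)^-$.
\end{itemize}

For a transposition $r$, the category $\TT_r$ has a unique self-dual simple object $\sigma_r$, because $|A|$ is odd. It has a unique equivariant structure for the centralizer of $r$ in $\widetilde W$, which is a $2$-group. So we may identify ${}^w\sigma_r$ with $\sigma_{wrw^{-1}}$ for all $w\in\widetilde W$. The crossed braiding gives maps $B:\sigma_r\sigma_{r'}\to\sigma_{rr'r}\sigma_r$ that satisfy the braid relation. We write $B_i$ for $B$ acting on the factors $i$ and $i+1$, and we put
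\[\alpha=\sigma_s,\qquad\beta=\sigma_t,\qquad\omega=\sigma_{w_0}.\]
For $r\neq r'$ the object $\sigma_r\sigma_{r'}$ is simple by (T2). So $B^3$ acts on it by a scalar $\mu$, and by equivariance $\mu$ does not depend on $(r,r')$.

A factor $\sigma$ will be moved past another object $Y$ only by $c_{Y,\sigma}^{\pm1}$. We describe a map by moving all factors $\sigma$ to the far left, keeping their order, and giving the resulting morphism between words in $\alpha,\beta,\omega$.

Identify $\C_{\rm pt}$ with the braided subcategory $\{(g,-g,0)\}$ of $\D$. Form the fusion category $\C_s=\D\boxtimes_{\C_{\rm pt}}\C$, in which $\D$ is central.

\begin{lemma}\label{lem:Phi}
We can identify $\C_s$ with $\D\oplus\TT_s$ so that the product of $X,Y\in\TT_s$ is $X*Y=XY\oplus\alpha XY$. The associator $X*(Y*Z)\to(X*Y)*Z$ is then given by a scalar $\eta$ on $\alpha$, and by $(1\oplus B)\Phi$ on $\one\oplus\alpha\alpha$. The automorphism $\Phi$ is invariant under $\langle\phi,-s\rangle$, and its component $u:\one\to\alpha\alpha$ is nonzero.
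\end{lemma}
\begin{proof}
The non-pointed part of $\C_s$ is the $\D$-module category given by the subgroup $(1-s)A$ and the symmetric form $\chi$. It corresponds to the reflection $s$ \cite[Section 5]{DN}, so it is equivalent to $\TT_s$. By (T1) the product is $(N_0\oplus N_1)XY$ with $N_0\in\D$ and $N_1\in\TT_s$. Both are simple by the fusion rules. By (T1) again, the part of the associator in $\TT_s$ is an isomorphism ${}^sN_0\oplus N_1{}^sN_1\to N_0\oplus N_1N_1$.

In a rigid semisimple category, the coevaluation $X\to X(X^*X)\cong(XX^*)X$ has a nonzero component along each nonzero summand of $XX^*$. Hence ${}^sN_0\cong N_0$ and $N_0\subset N_1N_1$. Composing the identification with multiplication by $a\in A$ changes $N_0$ by $a+sa$. As $|A|$ is odd, we can arrange $N_0=\one$. Then $N_1$ is self-dual, so $N_1=\alpha$, and $u\neq0$.

The pairs $(\eta,\Phi)$ obtained in this way, taken up to rescaling the summand $\one$, form one orbit of $(1-s)A$. Their number is therefore odd. The elements $\phi$ and $-s$ extend from $\D$ to $\C_s$, since they act on $\C_{\rm pt}$ as $\phi$ and as the identity. So $\langle\phi,-s\rangle$ permutes these classes and fixes one. It rescales a representative by a character with values in $\kk^\times$, which must be trivial.
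\end{proof}

Put $\Phi_{w(1)w(2)}={}^w\Phi$ for $w\in S_3$. Let $\C_t=\D\oplus\TT_t$ be the fusion category defined by $\beta$, $\eta$ and $\Phi_{23}$. The element $\phi$ preserves $\C_s$ and $\C_t$, and $-w_0$ interchanges them.

\begin{lemma}\label{lem:lambda}
The scalar $\lambda:=\eta\mu$ satisfies $\lambda^3=1$, and
\begin{equation}\label{pent}
\Phi_{ij}(1\oplus\eta B)\Phi_{ji}=1\oplus\eta^2.
\end{equation}
\end{lemma}
\begin{proof}
Consider the component in $\D$ of the pentagon for four objects of $\TT_s$. Each bracketing gives the word $\one\oplus\alpha\alpha$. The long side consists of $(1\oplus B)\Phi_{21}$, then $1\oplus\eta$, then $(1\oplus B)\Phi_{12}$. The short side consists of $1\oplus\eta$ and $1\oplus\eta B$. This proves \eqref{pent}.

Evaluate $\Phi_{12}(1\oplus\eta B)\Phi_{21}(1\oplus\eta B)\Phi_{12}$ in two ways using \eqref{pent}. We find that $\Phi_{12}$ commutes with $1\oplus\eta^3B$, so $Bu=\eta^{-3}u$.

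Let $U=B_2B_1^2B_2$, the double braiding of the first two factors with the third. In the braid group, $(B_1B_2^3)^3=(B_1B_2)^6=B_1^4U^2$. On $\alpha\alpha\omega$ the left side is $\mu^3B_1^3$. By naturality $U^2$ fixes $u\otimes1$, since $w_0^2=1$. Hence $Bu=\mu^3u$, and so $\eta^3\mu^3=1$.
\end{proof}

\subsection{A fusion category of Hecke type}
We follow Bourbaki's construction of Hecke algebras from commuting left and right actions. The calculation is modeled on the weaves of \cite{CZ}, with the objects $\sigma_r$ as branch points.

Let $r\in\{s,t\}$. If $\ell(rw)>\ell(w)$, then $\TT_w\oplus\TT_{rw}=\C_r\boxtimes_\D\TT_w$. This makes $\TT$ a left $\C_r$-module category, and in the same way it is a right one. For $X,Y\in\TT_r$ and $m\in\TT_w$,
\[X\la m=Xm\oplus\sigma_rXm,\qquad m\ra Y=mY\oplus mY\sigma_r.\]
The second summands are present only when $\ell(rw)<\ell(w)$, respectively $\ell(wr)<\ell(w)$.

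Let $X\in\TT_r$ and $Y\in\TT_{r'}$, with $r,r'\in\{s,t\}$. Put $\nu=1$ if $r=r'$, and $\nu=\lambda$ otherwise. Define the \emph{exchange} $X\la(m\ra Y)\to(X\la m)\ra Y$ at $w$ to be the identity if $rw\ne wr'$. If $rw=wr'$ there are two cases.
\begin{itemize}
\item[(a)] Suppose $\ell(rw)>\ell(w)$. It is $\nu^2$ on $XmY$, and $\nu c^{-1}:\sigma_rXmY\to XmY\sigma_{r'}$.
\item[(b)] Suppose $\ell(rw)<\ell(w)$. After moving $\sigma_{r'}$ past $XmY$, both sides are $(\sigma_r\oplus\one\oplus\sigma_r\sigma_r)XmY$. The exchange is $\nu\eta$ on $\sigma_r$, and $(\nu^{-1}\oplus1)\Phi_{i,i+1}(\nu^{-1}\oplus1)$ on the rest, where $r=(i\ i{+}1)$.
\end{itemize}

\begin{lemma}
The exchanges make $\TT$ a $(\C_r,\C_{r'})$-bimodule category.
\end{lemma}
\begin{proof}
Consider a double coset $\langle r\rangle w\langle r'\rangle$ with $w$ minimal. If it has four elements, we have described $\C_r\boxtimes_\D\TT_w\boxtimes_\D\C_{r'}$. If it has two, then $w$ carries the data defining $\C_{r'}$ to those defining $\C_r$. Without the factors $\nu$, the axioms are then the same identities between words as the pentagon of $\C_r$.

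On the component of an exchange with initial degree $v$, intermediate degrees $v_1,v_2$ and final degree $v_3$, the exponent of $\nu$ is $\ell(v_1)+\ell(v_2)-\ell(v)-\ell(v_3)$. This is additive when two exchanges are pasted, and it vanishes when $X$ or $Y$ lies in $\D$. So the factors $\nu$ preserve the axioms.
\end{proof}

Let $L$ and $R$ be reduced words for $w_0$. Take objects $X_3,X_2,X_1$ whose degrees spell $L$, and $Y_1,Y_2,Y_3$ whose degrees spell $R$. Nine exchanges give an isomorphism
\[\kappa_{L,R}:X_3\la X_2\la X_1\la(Y_1Y_2Y_3)\longrightarrow(X_3X_2X_1)\ra Y_1\ra Y_2\ra Y_3.\]
The source for $L=sts$ and the target for $R=tst$ are given by
\begin{equation}\label{words}
\one\oplus\alpha\oplus\beta\oplus\alpha\beta\oplus\omega\beta\oplus(\omega\oplus\alpha\omega\beta),\qquad
\one\oplus\alpha\oplus\beta\oplus\alpha\beta\oplus\alpha\omega\oplus(\omega\oplus\alpha\omega\beta).
\end{equation}
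For the other reduced word, interchange $\alpha$ and $\beta$.

\begin{lemma}\label{lem:flat}
We have $\kappa_{tst,sts}^{-1}\,\kappa_{sts,sts}=\kappa_{tst,tst}^{-1}\,\kappa_{sts,tst}$.
\end{lemma}
\begin{proof}
Let $L=sts$. Exchange $X_1$ with all the $Y_j$, then $X_2$, then $X_3$.

For $R=sts$ only case (a) occurs. First $X_1$ meets $Y_1$ at the identity. If $X_1$ carries a factor $\sigma$, then $X_2$ meets $Y_3$ at $st$ and $X_3$ meets $Y_2$ at $ts$. Any factor $\sigma$ that they carry crosses that of $X_1$. If $X_1$ carries no $\sigma$, then all scalars are $1$ and no factors $\sigma$ cross.

For $R=tst$, case (a) occurs for $(X_1,Y_3)$, $(X_2,Y_2)$ and $(X_3,Y_1)$, each time with $\nu=\lambda$ and with no crossing. Case (b) occurs for $(X_3,Y_3)$ at $w_0$, exactly when the word contains $\omega$. Using $\lambda^3=1$ we obtain the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
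&\one&\alpha&\beta&\alpha\beta&\omega\beta&\omega\oplus\alpha\omega\beta\\\hline
\kappa_{sts,sts}&1&1&\lambda&B^{-1}&B^{-1}&1\oplus\lambda^2B_1^{-1}B_2^{-1}\\
\kappa_{sts,tst}&1&\lambda^2&\lambda^2&\lambda&\lambda\eta B&(1\oplus B_2^{-1})\Phi_{12}(1\oplus B_2)
\end{array}
\]
Here $\Phi_{12}$ acts on $(\one\oplus\alpha\alpha)\omega$. The maps $\kappa_{tst,tst}$ and $\kappa_{tst,sts}$ are obtained by interchanging $\alpha$ and $\beta$ and replacing $\Phi_{12}$ by $\Phi_{23}$.

On the first five summands the assertion reads
\[1=1,\quad\lambda^{-2}=\lambda,\quad\lambda^{-1}=\lambda^2,\quad(\lambda\eta)^{-1}B^{-2}=\lambda B,\quad\lambda^{-1}B^{-1}=\lambda\eta B^2.\]
These hold because $B^3=\mu$ and $\lambda^3=1$. On the last summand it reads
\[\Phi_{23}(1\oplus\lambda B_2^2B_1B_2^{-1})\Phi_{12}=1\oplus\lambda^2B_2B_1^{-1}B_2^{-2},\]
where the braids map $\alpha\alpha\omega$ to $\beta\beta\omega$. Since $B^3=\mu$ on unequal letters,
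\[B_2^2B_1B_2^{-1}=B_2B_1^{-1}B_2B_1=\mu^{-1}B_1U,\qquad B_2B_1^{-1}B_2^{-2}=\mu^{-2}U.\]
By naturality $(1\oplus U)\Phi_{12}=\Phi_{32}(1\oplus U)$. So the assertion is $\Phi_{23}(1\oplus\eta B_1)\Phi_{32}=1\oplus\eta^2$, which is \eqref{pent}.
\end{proof}

Let $h_w$ be the standard basis of the Hecke algebra of $S_3$, normalized by $h_r^2=1+\sqrt{45}\,h_r$ for $r=s,t$.

\begin{proposition}\label{prop:H}
There is a fusion category $\HH$ generated by $\C_s$ and $\C_t$, with an action of $\langle\phi,-w_0\rangle$. It is equivariantly equivalent to $\TT$ as a $\D$-bimodule category, and left multiplication by $\C_s$ and $\C_t$ corresponds to $\la$. Write $\HH_w$ for the part corresponding to $\TT_w$.
\begin{enumerate}
\item The rule $[Y]=\FPdim_\TT(Y)\,h_w$ for $Y\in\HH_w$ is a ring homomorphism.
\item $\HH$ has a spherical structure that is invariant under all autoequivalences.
\item The objects $a^+$ for $a\in A$, and $(h,h,h)^-$ for $h\in H$, extend uniquely to objects of $\Y(\HH)$.
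\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal E$ be the monoidal category of endofunctors of $\TT$ equipped with right $\C_s$- and $\C_t$-module structures that agree on $\D$. The exchanges give tensor functors $\C_s,\C_t\to\mathcal E$. Evaluation at $\one$ is a faithful functor $\mathcal E\to\TT$. By (T1), each reduced word $L$ for $w$ gives a functor $\Lambda_L:\TT_w\to\mathcal E$ with $\Lambda_L(Y)(\one)=Y$.

We claim that $\Lambda_{sts}\cong\Lambda_{tst}$. If $\ell(wr)>\ell(w)$, then a right $\D$-linear transformation on $\TT_w$ extends uniquely to a $\C_r$-linear one on $\TT_w\oplus\TT_{wr}$. Extend the identity from $\D$ along the two reduced words $R$ for $w_0$. Every pair $\{w,wr\}$ is used exactly once. So the only condition is that the two extensions agree on $\TT_{w_0}$, and this is Lemma \ref{lem:flat}.

Let $\HH\subset\mathcal E$ be the full additive subcategory spanned by all $\Lambda_L(Y)$. By faithfulness, evaluation is an equivalence $\HH\to\TT$. If $\ell(rw)<\ell(w)$, we can use a word for $w$ that begins with $r$. Hence $\HH$ is closed under products. It is rigid since it is generated by rigid objects. All the data are invariant under $\langle\phi,-w_0\rangle$, so this group acts on $\HH$.

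(1) Multiplicativity is clear when the left factor lies in $\C_s$ or $\C_t$. It follows in general, since a product along a reduced word is a sum of $A$-translates of one simple object.

(2) The canonical monoidal isomorphism $\operatorname{id}\to(-)^{****}$ has a unique square root $\operatorname{id}\to(-)^{**}$ over $\kk$. Its failure to be monoidal is an involution of the tensor product functor; compare \cite[Section 3]{ENO1}. This involution is trivial on simple products, so it is an automorphism of balanced $\D$-bimodule functors. On $\HH_r\times\HH_w$ with $r=s,t$, the product is a sum of at most two non-isomorphic simple such functors. So the involution acts by scalars and is trivial there. It is then trivial everywhere. The resulting pivotal structure is canonical and spherical.

(3) Let $a\in\D$ have a half-braiding on $\TT$ that equals $c_{a,\sigma}$ on $\alpha$ and $\beta$. It is then compatible with $X\la Y=XY\oplus\sigma_rXY$, so it is a half-braiding on $\HH$. This applies to $a^+$. The object $z=(h,h,h)$ is $S_3$-equivariant since $H^2(S_3,\kk^\times)=0$, so $c_{-,z}^{-1}$ is a half-braiding on $\TT$. On $\sigma_r$ it differs from $c_{z,-}$ by a scalar. This scalar has square $1$ because $\one\subset\sigma_r\sigma_r$, so it is $1$. Finally, two extensions differ by a character of a grading that is trivial on $\D$. Such a grading is trivial, since $\HH_r\HH_r$ meets $\HH_r$ for $r=s,t$.
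\end{proof}

\subsection{The twisted form}
Put $\tau=-w_0\phi$ and $\K=\Ta\HH$. This is a spherical fusion category, and $\phi$ acts on it. Its simple objects lie in $\D$ and $\HH_{w_0}$. Let $X\in\HH$ correspond to $\omega$, and put $X_g=(-g,g,0)X$ for $g\in\Gamma$. The object $X_g$ is $\tau$-invariant exactly when $g\in H$. For $h\in H$ we have $X_h\cong(h,h,h)X$ and $X_h^*\cong\phi(X_h)\cong X_{-h}$. We embed $G$ in $A$ by $g\mapsto(g,0,-g)$.

\begin{lemma}\label{lem:fusion}
In $\K$ we have $X\otimes X\cong\bigoplus_{g\in G}g\oplus5\bigoplus_{0\ne h\in H}X_h$.
\end{lemma}
\begin{proof}
The stabilizer of $X$ in $A$ is $\{(g,0,-g)\}\cong\Gamma$, and $\tau$ acts on it as $\phi$. This gives the invertible summands. By \eqref{words}, the $w_0$-component of $X\otimes X$ in $\HH$ is $(\omega\oplus\alpha\omega\beta)\omega\omega$. Moreover $\alpha\omega\beta\cong\alpha\alpha\omega\cong\bigoplus_{g\in\Gamma}X_g$. So $K_h=\Hom_\HH(X_h,X\otimes X)$ has dimension $45$ for $h\ne0$, and dimension $90$ for $h=0$.

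The stabilizer acts on $K_h$ in two ways, by insertion between the two factors and by insertion on the left. The two actions commute up to $\chi^{\pm1}$. They generate a matrix algebra $\End(K)$ with $\dim K=45$. It has a basis indexed by $\Gamma^2$, which $\tau$ permutes up to scalars. Hence $\Ta\End(K)$ has a basis indexed by $G^2$, and $\Ta K$ is the $5$-dimensional irreducible representation of the Heisenberg group of $G$. This settles the case $h\ne0$.

Write $K_0=K\otimes K'$ with $\dim K'=2$. The projection of $\omega\oplus\alpha\omega\beta$ onto its first summand gives an idempotent in $\End(K')$. It depends on the choice $L=sts$, and $\tau$ carries it to the idempotent for $L=tst$. The two decompositions are related by the map in Lemma \ref{lem:flat}, which is not block diagonal since $u\ne0$. So $\tau$ acts nontrivially on $\End(K')$. Then $K'$ is a free $\kk[\tau]$-module, and $\Ta K_0=0$.
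\end{proof}

In particular $\dim(X)^2=45=1$ in $\kk$, so every simple object of $\K$ has dimension $1$. There are $405+81$ of them, so $\K$ has global dimension zero.

Let $E\cong H^2$ be the group of central objects generated by all $(h,h,h)^\pm$ with $h\in H$. It is Tannakian, since $q(h)^3=1$. Its elements with trivial underlying object define a grading of $\K$ by $H$. The trivial component $\K_0$ has invertible objects $G\oplus\{(h,h,h)\}$, and its other simple objects are the $X_h$. The group $\{(h,h,h)^+\}$ acts freely on these objects. Let $\N$ be the de-equivariantization of $\K_0$ by this group. Lemma \ref{lem:fusion} and Section \ref{sec:cond} give the following.

\begin{proposition}\label{prop:N}
The category $\N$ is a spherical near-group category of type $\Z/5\Z+40$ over $\kk$. Its simple objects have dimension $1$, and $\Y(\N)\simeq\Y(\K)_E^0$.
\end{proposition}

\section{Lifting and modular data}\label{sec4}
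\subsection{Simple projective objects}
For $0\ne h\in H$ put $x_h=I_\D((h,-h,0)^-)\in\Y(\HH)$. By \eqref{ind3} it is simple, projective and $\tau$-invariant.

\begin{lemma}\label{lem:nonzero}
We have $\Ta x_h\ne0$.
\end{lemma}
\begin{proof}
Choose $g\in H\setminus\langle h\rangle$ and let $\xi=(0,0,g)^-$, which is fixed by $s$. As in Section \ref{sec:input}, the induction of $\xi$ to $\Y(\C_s)$ is the sum of an invertible object $\tilde\xi$ and a non-invertible one. By \eqref{ind3}, $I_\D\xi$ is therefore the sum of $\pi:=I_{\C_s}\tilde\xi$ and one more summand, and both are simple and projective. They have different Frobenius--Perron dimensions. Since $I_\D\xi$ is $\tau$-invariant, so is $\pi$.

As a left $\C_s$-module category, $\HH$ is induced from $\D\oplus\HH_t\oplus\HH_{ts}$. By \eqref{ind1}, $\Hom(Y,F\pi)$ is the sum over $v\in\{1,t,ts\}$ of the spaces $\Nat_\D(-\otimes Y,\xi\otimes-)$ on $\HH_v$. On $\HH_v$, left multiplication by $\xi$ is right multiplication by $v^{-1}\xi$. So the sum of these dimensions over the simple $Y\in\HH_w$ is unchanged if $\xi$ is replaced by any simple object of $\Y(\D)$. Average over the $|A|$ objects lying over $\one$. Their sum contributes $\bigoplus Y^*Y$, with $Y$ running over the simple objects of $\HH_v$, so each contributes $h_{v^{-1}}h_v$. Thus
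\[[F\pi]=1+h_t^2+h_sh_t^2h_s=3+\sqrt{45}\,(h_s+h_t+h_{w_0}).\]
It follows that $F_\D\pi$ is the sum of the three $S_3$-conjugates of $\xi$ and of one object $U_r$ for each transposition $r$, where $U_r$ is simple in $\HH_r$. In particular $\Ta\pi\ne0$.

By (T3), the part of $F_\D(\pi\otimes\pi^*)$ in $\Y(\D)$ consists of the nine differences of conjugates of $\xi$ and the elements of the three groups $((1-r)A)^-$. The object $(h,-h,0)^-$ occurs exactly once. So $\Hom(\pi,x_h\otimes\pi)$ has dimension one, and $\pi$ is a $\tau$-stable direct summand of $x_h\otimes\pi$. Hence $\Ta x_h\otimes\Ta\pi\neq0$.
\end{proof}

The objects $g^+$ with $g\in G$ have non-degenerate monodromy. So $\Y(\N)$ is the product of a pointed category of rank $5$ and its centralizer $\B$. For $x\in\Y(\N)$, let $m_x$ be the multiplicity of $X$ in $Fx$. Since $I(X)=\bigoplus_x m_xP(x)$, and $\End(I(X))$ has dimension $5+5+40^2$, we have
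\begin{equation}\label{count}
\sum_{x,y\in\B\text{ simple}}c_{xy}m_xm_y=322.
\end{equation}

\begin{lemma}\label{lem:proj}
The category $\B$ contains two simple projective objects $\fc_1,\fc_2$ with $m=8$. It contains twelve more, $\ff_1,\dots,\ff_{12}$, with $m\ge2$. The $\ff_j$ are self-dual, and their twists have order $3$.
\end{lemma}
\begin{proof}
The bimodule spanned by $X$ in $\N$ is the Tambara--Yamagami bimodule of $\chi|_G$. It moves $20$ simple objects of $\Y(\N_{\rm pt})$. By \eqref{ind3} they induce $10$ simple projective objects of Frobenius--Perron dimension $2+8d$. Two of these lie in $\B$.

By Lemmas \ref{lem:tate} and \ref{lem:nonzero}, $\Ta x_h$ is simple and projective. It centralizes $E$ and all $g^+$. The entries of $(h,-h,0)$ form the subgroup $\langle h\rangle$. So by \eqref{ind3} the stabilizer of $\Ta x_h$ in $E$ has order $3$, and the four subgroups $\langle h\rangle$ give different orbits. Condensation yields $12$ simple projective objects.

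No permutation of $(h,-h,0)$ is fixed by $\tau$, so their underlying objects are multiples of $X$. They have dimension zero, so $m$ is even. Their twist is that of $(h,-h,0)^-$, namely $\chi(h,h)^{-1}$, which has order $3$ by \eqref{aniso}. Finally, $x_h$ is self-dual. Duality therefore permutes each triple and commutes with a $3$-cycle on it, so it acts trivially.
\end{proof}

\subsection{The principal block}
\begin{lemma}\label{lem:heart}
In $\Y(\N)$, the object $P(\one)$ is uniserial with factors $\one,M,\one$, where $FM=8X$.
\end{lemma}
\begin{proof}
We first work in $\Y(\K)$. Let $P=I_{\K_{\rm pt}}(\one)$. By \eqref{ind1}, the multiplicity of a simple object $Y$ in $FP$ is $\delta_{Y,\one}+\dim\Hom(X\otimes Y,X)^G$. The proof of Lemma \ref{lem:fusion} then gives $FP=2\cdot\one\oplus\bigoplus_{h\ne0}X_h$. For each simple subobject $y$ of $P$, the object $Fy$ contains $\one$. Also $P(\one)$ is a summand of $P$, and it is not simple. Hence $P=P(\one)$, and $M:=\operatorname{rad}P/\operatorname{soc}P$ satisfies $FM=\bigoplus_{h\ne0}X_h$.

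\emph{Step 1: $M$ is semisimple.} The anti-equivalence $x\mapsto\phi(x)^*$ fixes $M$ and each $X_h$, so it fixes each composition factor of $M$. Thus the top and the socle of $M$ are isomorphic. As $M$ is multiplicity-free, $M=\bigoplus_iM_i$ with distinct simple $M_i$. The spaces $\Ext^1(\one,M_i)$ and $\Ext^1(M_i,\one)$ have dimension one.

\emph{Step 2: $\dim M_i=0$.} Let $y_i\in\Ext^2(\one,\one)$ be the Yoneda product of generators of these two spaces. A linear relation among the $y_i$ with nonempty support $\Sigma$ gives an object with radical layers $\one$, $\bigoplus_{i\in\Sigma}M_i$, $\one$. This is a quotient of $P$ containing $\one$ twice, so it is $P$. Duality acts trivially on $\Ext^2(\one,\one)$, so the classes attached to $M_i$ and $M_i^*$ are proportional. Hence either $M_i\cong M_i^*$ or $M=M_i\oplus M_i^*$. Since $X_h^*\cong X_{-h}$, in both cases $FM_i$ has even length.

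\emph{Step 3: $M$ is simple.} We use an argument of Auslander and Carlson \cite{AC} in the stable category, where $\Omega$ denotes the syzygy functor. There is an exact sequence $0\to M\to\Omega^{-1}\one\xrightarrow{\,j\,}\one\to0$. Auslander--Reiten duality gives $\underline{\Hom}(\Omega^{-1}\one,Q)\cong\underline{\Hom}(Q,\one)^*$, naturally in $Q$. By Step 2, every map $M_iM_i^*\to\one$ kills the coevaluation. So $\operatorname{coev}\circ j$ is stably zero, and so is its adjoint $j\otimes M_i$. Therefore, stably,
\begin{equation}\label{two}
M_i\otimes M\cong\Omega M_i\oplus\Omega^{-1}M_i,
\end{equation}
a sum of two indecomposable objects.

The two coevaluations exhibit $2M_i$ as a summand of $M_iM_i^*M_i$, since their pairing with the two evaluations has determinant $1-(\dim M_i)^2$. In particular $M_iM_i^*$ is stably nonzero. If it were stably indecomposable, it would be $\Omega^{\pm1}M_i$, and then $M_iM_i$ would have at least two summands. This is impossible by \eqref{two}, whether or not $M_i$ is self-dual. So $M_iM_i^*$ accounts for all of \eqref{two}, and $M_iM_l^*$ is projective for $l\ne i$.

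Suppose such an $l$ exists. Then $\Ext^2(M_l,M_i)=0$, so there is a uniserial object with factors $M_l,\one,M_i$ from the top. It embeds in $\operatorname{rad}P(M_i)$, so $\one$ occurs in $\operatorname{rad}^2P(M_i)$. It also occurs in $\operatorname{rad}P(M_i)/\operatorname{rad}^2P(M_i)$. This contradicts $c_{M_i,\one}=1$, and $M$ is simple.

\emph{Step 4: condensation.} Suppose that $(h,h,h)^+(h',h',h')^-$ fixes $M$. As $M$ has trivial monodromy with every invertible object, pairing with $(0,g,0)^+$ for $g\in H$ gives $h=0$. Comparing underlying objects then gives $h'=0$. So $\bar M$ is simple. The projective object $\bar P$ has factors $\one,\bar M,\one$, and $\Hom(\bar P,\bar M)=0$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:block}
The simple objects of $\B$ are $\one$, $M$, an object $\fu$ with $m_\fu=1$, and the objects of Lemma \ref{lem:proj}. We have $m_{\ff_j}=2$, and the Cartan matrix on $(\one,M,\fu)$ is
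\[\begin{pmatrix}2&1&0\\1&2&1\\0&1&2\end{pmatrix}.\]
Moreover, $\Ext^4_{\Y(\N)}(\one,\one)=0$.
\end{proposition}
\begin{proof}
The objects of Lemma \ref{lem:proj} contribute at least $2\cdot64+12\cdot4=176$ to \eqref{count}. So all other terms add up to at most $146$. A simple object with $m=0$ embeds in some $I_{\N_{\rm pt}}(\xi)$, so it is one of the $g^+$. Thus $m_y\ge1$ for every simple $y\ne\one$ in $\B$.

Since $M$ is not projective, $c_{MM}\ge2$. As $m_M=8$, we conclude that $c_{MM}=2$ and $\sum_{y\ne\one,M}c_{My}m_y\le1$. If this sum were zero, then $P(M)$ would have factors $M,\one,M$ and dimension $1$, which is impossible for a projective object. So $P(M)$ has exactly one more factor $\fu$, and $m_\fu=1$. Now $c_{\fu\fu}\ge2$ and $128+16+2=146$. Hence all the inequalities are equalities, which proves the first assertions.

The projective cover of $\Omega\one$ is $P(M)$. So $\Omega^2\one$ has top $\fu$ and socle $M$, and its projective cover is $P(\fu)$. Thus $\Omega^3\one\cong\fu$, and $\Ext^4(\one,\one)=\Ext^1(\fu,\one)=0$.
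\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Propositions \ref{prop:N}, \ref{prop:block} and \ref{prop:lift}.
\end{proof}

\subsection{Modular data of the center}
\begin{proof}[Proof of Theorem \ref{thm2}]
Take a lift of $\N$ to $W(\kk)$. Choose an embedding $W(\kk)\subset\mathbb C$ for which it is pseudo-unitary; this is possible by Thornton's theorem, see \cite[Appendix A]{Os2}. Its center is the product of a pointed modular category of rank $5$ and a modular category $\B_{\mathbb C}$.

The tube algebra is free over $W(\kk)$. By Brauer reciprocity, the Cartan matrix of $\B$ is $D^tD$, where $D$ is the decomposition matrix. By Proposition \ref{prop:block}, the simple objects of $\B_{\mathbb C}$ are the lifts of the $\fc_i$ and $\ff_j$, together with four objects $\one,\fb,\fe,\fu$ that reduce to $\one$, $\one+M$, $M+\fu$, $\fu$. Order them as $\one,\fb,\fc_1,\fc_2,\fu,\fe,\ff_1,\dots,\ff_{12}$. This gives the first row of $S$, and $\sqrt{\dim\B_{\mathbb C}}=\sqrt5\,p=18d$.

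The \'etale algebra $\one\oplus\fb$ has a pointed category of local modules $\C(\Z/5\Z,Q)$. Its nontrivial simple objects have underlying objects $\fc_1$ and $\fc_2$. Let $\epsilon=\pm1$ be its normalized Gauss sum. This is also the normalized Gauss sum of $\B_{\mathbb C}$ \cite{KO}. The equation $\sum_x\theta_x\dim(x)^2=\epsilon\sqrt5\,p$ simplifies to
\[81\theta_\fe+\theta_\fu+4\sum_j\theta_{\ff_j}=-32-72\epsilon.\]
The pivotal structure is unique and each simple object is determined by its reduction, so the twists lie in $W(\kk)$. By reduction, $\theta_\fe,\theta_\fu\in\{\pm1\}$ and $\theta_{\ff_j}\in\{\pm\zeta_3^{\pm1}\}$. The real part of $4\sum_j\theta_{\ff_j}$ is therefore a multiple of $4$ in $[-24,24]$. This forces $\epsilon=1$, $\theta_\fe=-1$ and $\theta_\fu=1$, with six $\theta_{\ff_j}$ equal to $\zeta_3$ and six equal to $\zeta_3^2$. This gives $T$.

The matrices $\hat S=S/18d$ and $T$ define a unitary congruence representation of $\SL(2,\Z)$ \cite{DLN}. Forgetting the module structure intertwines it with the representation attached to $\C(\Z/5\Z,Q)$ \cite{KO}. This gives the rows of $\fb$, $\fc_1$ and $\fc_2$.

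The orthogonal complement of $\one+\fb,\fc_1,\fc_2$ has the orthonormal basis $v=(\one-\fb)/\sqrt2$, $\fu$, $\fe$, $\ff_j$. We know that $\hat S_{vx}=\sqrt2\,m_x/18$ for $x=\fu,\fe,\ff_j$. On this subspace $T^6=1$ and $\hat S^2=1$, so the representation factors through $\SL(2,\Z/2\Z)\times\operatorname{PSL}(2,\Z/3\Z)$. The spectrum of $T$ and the nonvanishing of the $\hat S_{vx}$ leave one decomposition. It consists of ten characters with $\hat S=1$ and the two representations
\[\hat S=\frac12\begin{pmatrix}-1&\sqrt3\\\sqrt3&1\end{pmatrix},\quad T=\operatorname{diag}(1,-1);\qquad
\hat S=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},\quad T=\operatorname{diag}(1,\zeta_3,\zeta_3^2).\]
Let $v_2$ and $v_3$ be their first basis vectors, chosen so that $v$ has positive coordinates. The known entries $\hat S_{vx}$ show that the other basis vectors are $\fe$ and the two sums $6^{-1/2}\sum\ff_j$ over objects of equal twist. They also give
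\[v=\sqrt{2/3}\,v_2+\sqrt{1/3}\,v_3,\qquad\fu=-\sqrt{1/3}\,v_2+\sqrt{2/3}\,v_3.\]
Hence $\hat S_{\fu\fu}=-7/18$, $\hat S_{\fu\fe}=-1/2$, $\hat S_{\fu\ff_j}=2/9$, $\hat S_{\fe\fe}=1/2$ and $\hat S_{\fe\ff_j}=0$. Finally, $\hat S_{\ff_i\ff_j}$ is $\delta_{ij}-2/9$ if the twists agree, and $1/9$ otherwise.
\end{proof}

\end{document}
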